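\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ind}{\mathop{\vcenter{\hbox{\oalign{\noalign{\kern-.3ex}\hfil$\vert$\hfil\cr\noalign{\kern-.7ex}$\smile$\cr\noalign{\kern-.3ex}}}}}\nolimits}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}

\title{Forking and finite satisfiability in NSOP$_1$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an $\omega$-categorical NSOP$_1$ theory in which a type does not fork over a set if and only if it is finitely satisfiable in that set. In particular, existence fails over every set which is not a model.
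\end{abstract}

\maketitle

Kim-independence was developed over models in \cite{KR20}, and was carried over to arbitrary sets in \cite{DKR22},\cite{CKR23} under the hypothesis of \emph{existence}, that no type forks over its own domain. This hypothesis is what supplies Morley sequences over sets. Kim, Kim and Lee \cite{KKL24} proved that in an NSOP$_1$ theory no type Kim-forks over its domain. Mutchnik \cite{Mut24} then found an NSOP$_1$ theory in which $x=x$ forks over $\emptyset$ in one of the two sorts. This leaves the question of how much of existence survives. One could hope that it holds in $\omega$-categorical NSOP$_1$ theories (Mutchnik's theory is not $\omega$-categorical), that it is restored by naming finitely many parameters, or at least that Morley sequences over sets are always plentiful enough for Kim-forking to be informative.

We show that none of this is so. In any theory, a formula with a solution in $A$ does not fork over $A$. \emph{Our main theorem gives an $\omega$-categorical NSOP$_1$ theory in which every other formula forks over $A$, for every set $A$.} The only extension bases of this theory are its models, and it has no non-constant Morley sequence over any finite set. Such a theory can be obtained as an expansion of any $\omega$-categorical NSOP$_1$ theory with trivial algebraic closure. As far as we know, no $\omega$-categorical theory without the strict order property was previously known to fail existence even over $\emptyset$.

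Theories in which non-forking reduces to finite satisfiability were built by Chernikov, Kaplan and Shelah \cite{CKS16}. They add circular orders to definable sets, so their theories have the strict order property. In this way they answered negatively Adler's question of whether bounded non-forking implies NIP, whose answer is positive for NTP$_2$ theories \cite{CK12}. Our theorem shows that the answer is negative already for $\omega$-categorical NSOP$_1$ theories.

In place of circles we use Hrushovski's $\omega$-categorical sparse hypergraph, in which each edge can be given to one of its vertices so that no vertex receives two. The idea of making a formula fork by letting its solutions make local choices in a sparse graph is Mutchnik's. It cannot be applied directly, since orientations of this kind are an obstruction to $\omega$-categoricity \cite{EHN19}. We get around this by attaching generic labels to the edges, and letting a tuple choose one \emph{label} at each vertex rather than one edge. The other new point is a rule which imposes such choices on the realizations of any given type over a finite tuple, including the types which the rule itself creates.

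In \S1 we fix notation and list the facts we quote. In \S2 we prove an amalgamation lemma and construct the theory. In \S3 we show that it is NSOP$_1$ and compute forking in it. In \S4 we discuss what this means for Kim-forking over sets.

\section{Introduction}

All theories are complete and countable. Sets and tuples are small, come from a monster model, and consist of real elements.

\begin{definition}
\begin{enumerate}
\item A formula $\varphi(x,b)$ \emph{divides} over $A$ if $\{\varphi(x,b_i)\mid i<\omega\}$ is inconsistent for some $A$-indiscernible sequence with $b_0=b$. It \emph{forks} over $A$ if it implies a finite disjunction of formulas dividing over $A$. We write $a\ind_A b$ if no formula of $\tp(a/Ab)$ forks over $A$.
\item $A$ is an \emph{extension base} if $a\ind_AA$ for all $a$. A theory has \emph{existence} if all sets are extension bases.
\item An $A$-indiscernible sequence $\la b_i\mid i<\omega\ra$ is \emph{Morley} over $A$ if $b_i\ind_Ab_{<i}$ for all $i$. Allowing only Morley sequences in (1) defines \emph{Kim-dividing}, \emph{Kim-forking} and $\ind^K$.
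\item A formula is \emph{satisfied in} $A$ if it has a solution all of whose entries lie in $A$. A type is \emph{finitely satisfiable in} $A$ if every finite conjunction of its formulas is satisfied in $A$.
\item We call $a$ and $b$ \emph{separated} over a model $M$ if one of $\tp(a/Mb)$, $\tp(b/Ma)$ is finitely satisfiable in $M$.
\end{enumerate}
\end{definition}

The following standard facts hold in every theory.

\begin{fact}\label{basic}
\begin{enumerate}
\item A formula satisfied in $A$ does not fork over $A$.
\item If $a$ and $b$ are separated over $M$, then so are $\acl(Ma)$ and $\acl(Mb)$, and these two sets meet in $M$.
\end{enumerate}
\end{fact}

A theory has \emph{SOP$_1$} if there are $\varphi(x,y)$ and $(a_\eta\mid\eta\in2^{<\omega})$ such that the formulas $\varphi(x,a_\eta)$ along each branch are consistent, while $\varphi(x,a_{\eta^\frown1})$ contradicts $\varphi(x,a_\nu)$ whenever $\nu$ extends $\eta^\frown0$. Otherwise it is \emph{NSOP$_1$}. We need the next two facts about this notion. The second is a consequence of \cite[Theorem 5.7]{CR16}.

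\begin{fact}[\cite{KR20}]\label{kim}
Work over a model $M$ of an NSOP$_1$ theory.
\begin{enumerate}
\item $\ind^K_M$ is symmetric, and it holds between tuples which are separated over $M$. If $a\ind^K_Mb$, then $a$ and $b$ have no common entry outside $M$.
\item (Independence theorem) If $a\equiv_Ma'$, $a\ind^K_Mb$, $a'\ind^K_Mb'$ and $b\ind^K_Mb'$, then there is $a^*$ with $a^*\equiv_{Mb}a$, $a^*\equiv_{Mb'}a'$ and $a^*\ind^K_Mbb'$.
\end{enumerate}
Simple theories are NSOP$_1$, and in them $\ind^K$ is $\ind$.
\end{fact}

\begin{fact}\label{criterion}
Suppose that whenever $M$ is a model, $a\equiv_Ma'$, and each of the pairs $(a,b)$, $(a',b')$, $(b,b')$ is separated over $M$, there is $a^*$ with $a^*\equiv_{Mb}a$ and $a^*\equiv_{Mb'}a'$. Then the theory is NSOP$_1$.
\end{fact}

By a \emph{hypergraph} we mean a set of vertices with a family of three-element subsets, called \emph{edges}. For a finite set $V$ of vertices put
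\[\delta(V)=|V|-|\{\text{edges contained in }V\}|,\qquad d(V)=\min\{\delta(W)\mid W\supseteq V\text{ finite}\}.\]
The last fact is due to Hrushovski \cite{Hru97}; see \cite[\S6.2]{Wag00} or \cite{Eva02}.

\begin{fact}\label{hrushovski}
There is an $\omega$-categorical theory $T_0$ of hypergraphs, supersimple of SU-rank $1$, with the following properties.
\begin{enumerate}
\item $\acl(\emptyset)=\emptyset$. For every finite $V$, the dimension of $V$ in the pregeometry given by $\acl$ is $d(V)$, and $\delta(\acl(V))=d(V)$.
\item Some edge has pairwise independent vertices.
\end{enumerate}
\end{fact}

{\bf Throughout we fix} this $T_0$, and an $\omega$-categorical NSOP$_1$ theory $T_1$ in which $\acl(A)=A$ for all $A$. The reader may take $T_1$ to be the theory of an infinite set.

\section{Preliminaries}

We begin inside a monster model of $T_0$, where \emph{closed} means algebraically closed.

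\begin{definition}
\begin{enumerate}
\item A set $V$ of vertices is \emph{self-sufficient} if for every finite $Y$ disjoint from $V$, at most $|Y|$ edges are contained in $V\cup Y$ and meet $Y$. For finite $V$ this says that $\delta(V)=d(V)$.
\item A finite family $(V_i\mid i\in I)$ of closed sets is \emph{free} if for every $J\subseteq I$, the union $V_J=\bigcup_{j\in J}V_j$ is self-sufficient, and every edge contained in $V_J$ is contained in some $V_j$ with $j\in J$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{free}
\begin{enumerate}
\item Let $V_1,V_2,V_3$ be closed sets which contain the closed set $V_0$ and are independent over it. Put $V_{ij}=\acl(V_iV_j)$. Then $V_{ij}\cap V_{ik}=V_i$ for distinct $i,j,k\in\{1,2,3\}$, and the family $(V_{12},V_{13},V_{23})$ is free.
\item A single closed set forms a free family, and so do two closed sets which are independent over their intersection.
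\item If $V$ is self-sufficient, then there is an injective map which assigns to each edge not contained in $V$ one of its vertices outside $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The statement on intersections holds because $V_j\ind_{V_i}V_k$.

Suppose first that the $V_i$ are finite. For subfamilies with at most one member, freeness follows from Fact \ref{hrushovski}(1). By independence,
\begin{align*}
\delta(V_{ij})&=\delta(V_i)+\delta(V_j)-\delta(V_0),\\
m:=d(V_1V_2V_3)&=\delta(V_1)+\delta(V_2)+\delta(V_3)-2\delta(V_0).
\end{align*}
Let $V$ be the union of a subfamily with two or three members, so $d(V)=m$. Define $\delta^*(V)$ like $\delta(V)$, but count only the edges contained in a member of the subfamily. By inclusion--exclusion, $\delta^*(V)$ equals
\[\delta(V_{ij})+\delta(V_{ik})-\delta(V_i)\qquad\text{or}\qquad \sum_{i<j}\delta(V_{ij})-\sum_{i\geq1}\delta(V_i)+\delta(V_0)\]
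respectively, and both expressions equal $m$. Hence $m=d(V)\leq\delta(V)\leq\delta^*(V)=m$. Equality in the first inequality gives self-sufficiency, and equality in the second gives the condition on edges.

In general, let $a_i\subseteq V_i$ be finite. By supersimplicity there is a finite closed $V_0'\subseteq V_0$ with $a_1a_2a_3\ind_{V'_0}V_0$. The sets $V'_i=\acl(a_iV'_0)$ are finite and independent over $V'_0$. Let $V$ be the union of a subfamily, and $V'\subseteq V$ the corresponding union for the $V'_i$. Any finite subset of $V$ lies in $V'$ for a suitable choice of the $a_i$. So both conditions pass from the sets $V'$ to $V$.

(2) Apply (1) with $V_0=V_3=V_1\cap V_2$, so that $V_{13}=V_1$ and $V_{23}=V_2$. For a single set take $V_1=V_2$.

(3) Given finitely many edges not contained in $V$, let $Y$ be the set of their vertices outside $V$. By self-sufficiency there are at most $|Y|$ of these edges. Now apply Hall's theorem and compactness.
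\end{proof}

Our language has three sorts $X$, $P$ and $C$. We think of $P$ as the vertices and of $C$ as the labels. There is a relation symbol on $X$ for each formula of $T_1$, and one on $P$ for each formula of $T_0$. There are function symbols $\pi:X\to P$ and $\rho:X\to C$, and, for all $n\geq0$ and $k\geq1$,
\[f_{n,k}:X^{n+2k}\times P\to C,\qquad g_{n,k}:X^{n+k}\times P^3\to C.\]

\begin{definition}
A \emph{diagram} is a structure $A=(X_A,P_A,C_A)$ for this language, possibly with empty sorts, such that:
\begin{enumerate}
\item $X_A$ is a subset of a model of $T_1$, and $P_A$ is a closed subset of a model of $T_0$, each with the induced relations;
\item whenever the arguments of $f_{n,k}$ or $g_{n,k}$ from $X$ are not pairwise distinct, the value is $\rho$ of the first argument.
\end{enumerate}
A \emph{subdiagram} is a substructure whose $P$-part is closed. We write $\la Y\ra$ for the least subdiagram containing $Y$.
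\end{definition}

Thus the $X$-part of $\la Y\ra$ is $Y\cap X$, and its $P$-part is $\acl((Y\cap P)\cup\pi(Y\cap X))$. Its $C$-part consists of $Y\cap C$ and the values of the functions on these two parts. If $|Y|\leq m$, then the $P$-part has size bounded in terms of $m$, and by (2) only the symbols with $n+k\leq m$ matter. Since $T_0$ and $T_1$ are $\omega$-categorical, we conclude:
\begin{equation}\label{finite}
\text{diagrams generated by $m$ elements are finite, and are finitely many up to isomorphism.}
\end{equation}

\begin{definition}\label{admissible}
Let $A$ be a diagram.
\begin{enumerate}
\item A \emph{key} is a pair $s=(u,v)$ of tuples from $X_A$, of lengths $n\geq0$ and $k\geq1$, with all $n+k$ entries distinct. A \emph{candidate} for $s$ is a $k$-tuple $x$ of distinct elements of $X_A$, none of which occurs in $s$. We write $f(s,x,p)$ for $f_{n,k}(u,v,x,p)$, and $g(s,p,q,r)$ for $g_{n,k}(u,v,p,q,r)$.
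\item The candidate $x$ is \emph{active} if there is an isomorphism $\la uv\ra\to\la ux\ra$ sending $uv$ to $ux$.
\item $A$ is \emph{admissible} if for every key $s$ and every active candidate $x$ for $s$, each edge of $P_A$ has an enumeration $(p,q,r)$ such that
\[f(s,x,p)=g(s,p,q,r).\]
\end{enumerate}
\end{definition}

Whether $x$ is active for $s$ can be decided in any subdiagram containing $s$ and $x$. In particular, subdiagrams of admissible diagrams are admissible. The next lemma is the source of all our amalgamations.

\begin{lemma}\label{glue}
Let $(A_i\mid i\in I)$ be a finite family of admissible diagrams. Assume that their $X$-parts lie in one model of $T_1$, that their $P$-parts lie in one model of $T_0$ and form a free family, and that each $A_i\cap A_j$ is a common subdiagram of $A_i$ and $A_j$. Let $Q$ be a closed set containing all the $P_{A_i}$. Then there is an admissible diagram $B$, having each $A_i$ as a subdiagram, with
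\[X_B=\bigcup_iX_{A_i},\qquad P_B=Q,\qquad C_B=\bigcup_iC_{A_i}\cup\{*\},\]
where $*$ is a new element.
\end{lemma}

\begin{proof}
If all arguments of a function lie in one $A_i$, we keep the value it has there. This is unambiguous by the assumption on intersections, and it defines $\pi$ and $\rho$ everywhere. The values at repeated arguments from $X$ are prescribed by the definition of a diagram. We give all remaining values of $g$ the label $*$.

It remains to define $f(s,x,\cdot)$ on $Q$, for each key $s$ and each candidate $x$ for $s$. Put
\[J=\{i\in I\mid s\text{ and }x\text{ lie in }A_i\},\qquad V=\bigcup_{i\in J}P_{A_i}.\]
So far $f(s,x,p)$ is defined exactly for $p\in V$. As the family is free, $V$ is self-sufficient, also when $J=\emptyset$. Fix an assignment as in Lemma \ref{free}(3), and let $p\in Q\smallsetminus V$. If an edge $\{p,q,r\}\subseteq Q$ is assigned to $p$, put $f(s,x,p)=g(s,p,q,r)$, for one choice of the order of $q$ and $r$. Otherwise put $f(s,x,p)=*$.

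This defines a diagram $B$ in which each $A_i$ is a subdiagram. Suppose that $x$ is active for $s$ in $B$, and let $e\subseteq Q$ be an edge. If $e\not\subseteq V$, then the requirement of Definition \ref{admissible}(3) holds at the vertex to which $e$ was assigned. If $e\subseteq V$, then by freeness $e\subseteq P_{A_i}$ for some $i\in J$. Then $x$ is active for $s$ in $A_i$, and the requirement holds because $A_i$ is admissible.
\end{proof}

\begin{lemma}\label{amalg}
Let $B_1,B_2$ be admissible diagrams with a common subdiagram $A$. Then they embed over $A$ in an admissible diagram so that their images meet in $A$. This diagram can be taken finite if $B_1$ and $B_2$ are finite.
\end{lemma}

\begin{proof}
Since algebraic closure in $T_1$ is trivial, we can place the $X$-parts in one model of $T_1$ so that they meet in $X_A$. Place the $P$-parts in one model of $T_0$ so that they are independent over $P_A$, and rename labels so that the $C$-parts meet in $C_A$. Now apply Lemmas \ref{free}(2) and \ref{glue} with $Q=\acl(P_{B_1}P_{B_2})$.
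\end{proof}

By \eqref{finite} there are countably many finite admissible diagrams up to isomorphism. They include the empty one, and they amalgamate. So the usual Fra\"iss\'e construction yields a countable admissible diagram $\mathfrak M$, the union of a chain of finite subdiagrams, with the \emph{extension property}: if $A$ is a finite subdiagram of $\mathfrak M$ and also of a finite admissible diagram $B$, then $B$ embeds in $\mathfrak M$ over $A$. Note that the image of such an embedding is a subdiagram, since being closed is a property of the $T_0$-type of a set. We put $T^+=\operatorname{Th}(\mathfrak M)$.

\begin{lemma}\label{limit}
The theory $T^+$ is $\omega$-categorical, and its monster model has the following properties.
\begin{enumerate}
\item $X\models T_1$ and $P\models T_0$, and the maps $\pi$ and $\rho$ are onto.
\item Every subdiagram is admissible, and every isomorphism between subdiagrams is elementary. In particular, a candidate $x$ for $(u,v)$ is active if and only if $x\equiv_uv$.
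\item If $A$ is a subdiagram of the monster model and of a small admissible diagram $B$, then $B$ embeds in the monster model over $A$.
\item $\acl(Y)=\la Y\ra$ for all $Y$. Moreover, a tuple with no entry in $\la Y\ra$ has a conjugate over $\la Y\ra$ with no entry in any prescribed small set.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x$ in a model of $T_1$, a vertex $p$ and a label $c$, let $D(x,p,c)$ be the diagram with sorts $\{x\}$, $\acl(p)$, $\{c\}$ and with $\pi(x)=p$. It has no candidates, so it is admissible. For $p,c\in\mathfrak M$, embedding it over $\la pc\ra$ shows that $\pi$ and $\rho$ are onto.

Let $A$ be a finite subdiagram of $\mathfrak M$. Apply Lemma \ref{glue} to $A$ alone, with $Q=\acl(P_Ap)$ for an arbitrary vertex $p$. By the extension property, every $1$-type of $T_0$ over $P_A$ is realized in $\mathfrak M$. Next apply it to $A$ and $D(x,p,c)$, where $x\notin X_A$ is arbitrary, $p\notin P_A$, and $c$ is new. Here $\acl(p)$ is independent from $P_A$ over $\emptyset$, so Lemma \ref{free}(2) applies. It follows that every $1$-type of $T_1$ over $X_A$ is realized in $\mathfrak M$. This proves (1), by the Tarski--Vaught test.

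By back-and-forth, isomorphisms between finite subdiagrams of $\mathfrak M$ extend to automorphisms. So by \eqref{finite} there are finitely many orbits on $m$-tuples for each $m$, and $T^+$ is $\omega$-categorical. For each enumerated finite admissible diagram $B$, a single formula $\theta_B$ says that a tuple enumerates a copy of $B$. In $\mathfrak M$ the following hold: each $\theta_B$ isolates a complete type; each $m$-tuple generates a tuple satisfying one of finitely many $\theta_B$; and the extension property holds. These statements are first-order, so they hold in the monster model. This gives (2) and (3) for finite diagrams, and the general case follows by compactness.

For (4), clearly $\la Y\ra\subseteq\acl(Y)$. Let $a$ have no entry in $\la Y\ra$, and let $Z$ be small. Amalgamate $\la Ya\ra$ and $\la YZ\ra$ disjointly over $\la Y\ra$ by Lemma \ref{amalg}, and embed the result over $\la YZ\ra$. The image of $a$ is the required conjugate. In particular no element outside $\la Y\ra$ is algebraic over $Y$.
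\end{proof}

\section{Forking and the main theorem}

In this section we work in the monster model of $T^+$.

\begin{lemma}\label{nsop1}
$T^+$ is NSOP$_1$.
\end{lemma}

\begin{proof}
We verify the hypothesis of Fact \ref{criterion}. Let $M,a,a',b,b'$ be as there, and put
\[A=\la Ma\ra,\quad A'=\la Ma'\ra,\quad B=\la Mb\ra,\quad B'=\la Mb'\ra.\]
Enumerate $A$ and $A'$ according to an isomorphism over $M$ sending $a$ to $a'$. By Lemma \ref{limit}(4) and Fact \ref{basic}(2), each of the pairs $(A,B)$, $(A',B')$, $(B,B')$ is separated over $M$ and meets in $M$. So by Fact \ref{kim}(1), in each pair the $X$-parts are Kim-independent over $X_M$ in the sense of $T_1$, and the $P$-parts are independent over $P_M$ in the sense of $T_0$.

The independence theorem in $T_1$ gives an enumerated set $X^*$ with
\[X^*\equiv_{X_B}X_A,\qquad X^*\equiv_{X_{B'}}X_{A'},\qquad X^*\cap(X_B\cup X_{B'})=X_M,\]
where types are taken in $T_1$. The independence theorem in $T_0$ gives $P^*$ with
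\[P^*\equiv_{P_B}P_A,\qquad P^*\equiv_{P_{B'}}P_{A'},\qquad P^*\ind_{P_M}P_BP_{B'},\]
where types and forking are taken in $T_0$. Let $A^*$ be an abstract copy of the diagram $A$ over $M$, with $X$-part $X^*$ and $P$-part $P^*$, whose labels outside $M$ are new. Let $a^*$ be the copy of $a$. Then $A^*$ is also a copy of $A'$, with $a^*$ corresponding to $a'$.

Since $A\cap B=M=A^*\cap B$, the isomorphism $A\to A^*$ and the identity of $B$ combine to an injection on $A\cup B$. It is $T_1$-elementary on $X$ and $T_0$-elementary on $P$. Extend it to $\la AB\ra$, on $P$ by an elementary map onto $\acl(P^*P_B)$, and on the remaining labels by using new elements. Transporting the structure, we obtain an admissible diagram $D\cong\la AB\ra$ which has $A^*$ and $B$ as subdiagrams. In the same way, using further new labels, we obtain $D'\cong\la A'B'\ra$ which has $A^*$ and $B'$ as subdiagrams. Put $D''=\la BB'\ra$.

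The sets $P^*,P_B,P_{B'}$ are independent over $P_M$. By Lemma \ref{free}(1) the $P$-parts of $D,D',D''$ form a free family, and
\[D\cap D'=A^*,\qquad D\cap D''=B,\qquad D'\cap D''=B'.\]
Here the equalities hold in the sort $P$ by that lemma, and in $X$ and $C$ by construction. So Lemma \ref{glue} gives an admissible diagram containing $D,D',D''$ as subdiagrams. Embed it in the monster model over $D''$. By Lemma \ref{limit}(2), the image of $a^*$ has the type of $a$ over $Mb$ and the type of $a'$ over $Mb'$.
\end{proof}

\begin{lemma}\label{forks}
Let $A\subseteq X$, and let $\psi(x,b)$ be a formula whose variables and parameters are of sort $X$. If $\psi(x,b)$ is not satisfied in $A$, then it implies a finite disjunction of formulas, each of which has infinitely many pairwise inconsistent conjugates over $A$.
\end{lemma}

\begin{proof}
We may assume that the entries of $b$ are distinct. By $\omega$-categoricity, $\psi(x,b)$ is a finite disjunction of formulas isolating complete types over $b$, so we may assume that it isolates one.

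By Lemma \ref{limit}(4), an element $e\in X\smallsetminus A$ has infinitely many conjugates over $A$. So we are done if $\psi$ implies $x_i=b_j$ for some $b_j\notin A$. Otherwise, discard the variables which $\psi$ makes equal to an entry of $b$ or to an earlier variable, and replace $\psi$ by the formula isolating the type over $b$ of the remaining ones. A solution of the new formula in $A$ would extend to a solution of the old one in $A$. For the same reason, at least one variable remains. So we may assume that the entries of a solution of $\psi(x,b)$ are distinct and do not occur in $b$.

By Lemma \ref{limit}(4) there is a solution $v$ with no entry in $A$. Consider the key $s=(b,v)$. By Lemma \ref{limit}(2), the active candidates for $s$ are exactly the solutions of $\psi(x,b)$ having no entry in common with $v$. Put $E=\la Abv\ra$. A candidate for $s$ which lies in $E$ has all its entries in $A$. Hence
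\begin{equation}\label{inactive}
\text{no candidate for $s$ in $E$ is active.}
\end{equation}

\noindent\emph{Claim.} There are an edge $\{p_1,p_2,p_3\}$ and labels $c_1,c_2,c_3$ such that $c_l\notin\acl(Ep_l)$ for each $l$, and $g(s,p_l,p_m,p_n)=c_l$ whenever $\{l,m,n\}=\{1,2,3\}$.

\medskip

\noindent\emph{Proof of Claim.} Take an edge $\{p_1,p_2,p_3\}$ as in Fact \ref{hrushovski}(2) which is independent from $P_E$ in $T_0$. Then $p_l\notin P_E$, and $p_m\notin\acl(P_Ep_l)$ for $m\neq l$. By Lemma \ref{glue}, $E$ is a subdiagram of an abstract admissible diagram with $X$-part $X_E$ and $P$-part $\acl(P_Ep_1p_2p_3)$. Modify this diagram by adding three new labels $c_1,c_2,c_3$ and changing the six values $g(s,p_l,p_m,p_n)$ to $c_l$. Call the result $E'$.

Then $E$ is still a subdiagram of $E'$. Since $X_{E'}=X_E$, activity in $E'$ is decided in $E$, so it has not been affected. Only values belonging to the key $s$ were changed, and by \eqref{inactive} admissibility makes no demand on that key. So $E'$ is admissible. In $E'$ the label $c_l$ occurs only as a value of $g$ at arguments which include all of $p_1,p_2,p_3$. These do not all lie in $\acl(P_Ep_l)$, so $c_l\notin\la Ep_l\ra$. Embed $E'$ in the monster model over $E$, and apply Lemma \ref{limit}(4). This proves the Claim.

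\medskip

Since the monster model is admissible, we now have
\[\psi(x,b)\ \vdash\ \bigvee_{i,j}x_i=v_j\ \vee\ \bigvee_{l=1}^3f(s,x,p_l)=c_l.\]
Each $v_j$ has infinitely many conjugates over $A$, which settles the formulas $x_i=v_j$. Each $c_l$ has infinitely many conjugates $c$ over $Ep_l$. The corresponding formulas $f(s,x,p_l)=c$ are conjugate over $A$ and pairwise inconsistent.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $T_1$ be an $\omega$-categorical NSOP$_1$ theory with trivial algebraic closure. Then $T_1$ has an $\omega$-categorical NSOP$_1$ expansion $T$, on the same universe and again with trivial algebraic closure, such that for every set $A$ and every formula $\varphi(x,b)$,
\[\varphi(x,b)\text{ does not fork over }A\iff\varphi(x,b)\text{ is satisfied in }A.\]
Thus a type does not fork over $A$ if and only if it is finitely satisfiable in $A$.
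\end{theorem}

\begin{proof}
Let $T$ be the theory of the sort $X$ of $\mathfrak M$, with a predicate for each relation on $X$ that is $\emptyset$-definable in $T^+$. By Lemma \ref{limit}, $T$ is an $\omega$-categorical expansion of $T_1$ with trivial algebraic closure. It is interpretable in $T^+$, so it is NSOP$_1$ by Lemma \ref{nsop1}. We take the sort $X$ of the monster model of $T^+$ as its monster model.

One implication is Fact \ref{basic}(1). For the other, suppose that $\varphi(x,b)$ is not satisfied in $A$, and take the disjunction given by Lemma \ref{forks}. Since $\pi$ and $\rho$ are onto, we can replace each parameter from $P$ or $C$ by a preimage in $X$. Each disjunct then becomes a formula of $T$. Automorphisms of the monster model of $T^+$ over $A$ restrict to automorphisms of $X$ over $A$, so it still has infinitely many pairwise inconsistent conjugates over $A$. By Ramsey's theorem and compactness it divides over $A$ in $T$. Hence $\varphi(x,b)$ forks over $A$.
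\end{proof}

\begin{corollary}\label{cor}
Let $T$ be as in Theorem \ref{main}.
\begin{enumerate}
\item A set is an extension base if and only if it is a model.
\item Over a finite set $A$, every non-algebraic type forks, and every Morley sequence is constant with entries in $A$.
\item $T$ has the independence property, but for each $A$ at most $2^{2^{|A|+\aleph_0}}$ global types in finitely many variables do not fork over $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By the theorem, $A$ is an extension base if and only if every consistent formula over $A$ is satisfied in $A$. This is the Tarski--Vaught condition.

(2) For finite $A$, the formula $\bigwedge_{a\in A}x\neq a$ is not satisfied in $A$, so it forks over $A$.

(3) Since $T$ does not have existence, it is unstable. Being NSOP$_1$, it does not have the strict order property, so it has the independence property. A global type finitely satisfiable in $A$ is determined by an ultrafilter on a finite power of $A$.
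\end{proof}

\begin{remark}
Replacing each element of a structure by an infinite equivalence class preserves $\omega$-categoricity and NSOP$_1$, and makes algebraic closure trivial. So every $\omega$-categorical NSOP$_1$ theory is interpretable without parameters in a theory as in Theorem \ref{main}.
\end{remark}

\section{Discussion}

At the end of \cite{KKL24}, two substitutes for Kim-independence are proposed for NSOP$_1$ theories without existence. The first is based on dividing along \emph{$\ind^K$-Morley} sequences over $B$, that is, $B$-indiscernible sequences with $a_i\ind^K_Ba_{<i}$ for all $i$. The second is the relation $a\ind^*_Bc$, which holds if there is a model $M\supseteq B$ with $M\ind^K_Bac$ and $a\ind^K_Mc$. Both can degenerate, as can $\ind^K$ itself.

\begin{corollary}
Let $T$ be as in Theorem \ref{main}, and let $B$ be finite.
\begin{enumerate}
\item $a\ind^K_Bc$ and $a\ind^*_Bc$ hold for all $a$ and $c$, even for $a=c$.
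\item A formula divides along an $\ind^K$-Morley sequence over $B$ if and only if it divides over $B$. Hence the associated notion of forking fails existence over $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary \ref{cor}(2), a formula which Kim-divides over $B$ is inconsistent. So no consistent formula Kim-forks over $B$, and $\ind^K_B$ always holds. For $\ind^*_B$, take any model $M$ containing $Bac$. Finally, every $B$-indiscernible sequence is $\ind^K$-Morley over $B$, which together with Corollary \ref{cor}(2) gives (2).
\end{proof}

Thus the theorem of \cite{KKL24}, that Kim-forking satisfies existence, can hold over every finite set for the sole reason that nothing Kim-forks. A theory of independence over sets which covers all NSOP$_1$ theories cannot rest on non-forking Morley sequences of real tuples, even in the $\omega$-categorical case.

\begin{remark}
Theorem \ref{main} is about real tuples. The sorts $P$ and $C$ are imaginary sorts of $T$, and the conclusion does not extend to $C$. Indeed, for a label $c\notin\la A\ra$ we have $\la Ac\ra=\la A\ra\cup\{c\}$, so the type of a new label is invariant over $\emptyset$.
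\end{remark}

We do not settle the two questions asked in \cite[\S4]{KKL24}. In particular, we do not know whether Kim-forking can fail existence in some theory with SOP$_1$. Our construction uses infinitely many function symbols, and its failure of existence rests on a sparseness condition which involves arbitrarily large sets of vertices. This suggests the following.

\begin{question}
\begin{enumerate}
\item Can the theory in Theorem \ref{main} be given in a finite language?
\item Does every NSOP$_1$ theory with quantifier elimination in a finite relational language have existence?
\end{enumerate}
\end{question}

\end{document}
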